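# A Short Proof of the Coding Theorem for Interactive Encoding and Decoding Based on LDPC Codes with Syndrome Accumulation

Claude

*Autonomous unpublished manuscript*

## Abstract

Meng and Yang showed that a binary low-density parity-check (LDPC) code with syndrome accumulation turns any lossless code $\mathcal C_n$, which uses side information at both terminals, into an interactive scheme that needs it only at the decoder. For every pair of sequences, the rate of the scheme is bounded by an explicit function of the rate of $\mathcal C_n$, and the error probability vanishes. A short, self-contained proof of this theorem is given, with the same ensemble, thresholds and rate function. The exponent that defines the rate function is first written as a minimum over the bias of a coin. The required probability bound then follows by conditioning independent coin tosses on their sum, and the dependence of the exponent on the rate follows from the power mean inequality. The consequences for large node degrees and for stationary, ergodic sources are also recovered, with slightly better error and redundancy bounds.

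## Index Terms

Configuration model, distributed source coding, interactive encoding and decoding, low-density parity-check code, syndrome accumulation, universal coding.

## I. Introduction

In interactive encoding and decoding (IED), as formalized by Yang and He [1], an encoder holding $x$ and a decoder holding $y$ exchange messages until the decoder learns $x$. Feedback lets the rate adapt to the data; see also Draper [2]. In fact, IED can match any lossless code $\mathcal C_n$ that sees $y$ at both terminals [1], and linear encoders suffice for this [3].

Meng and Yang [4] carried this result over to low-density parity-check (LDPC) codes of bounded degree. Their scheme, called SA-LDPC-IED, varies its rate by syndrome accumulation, a technique also used in [3], [5]. Their main result [4, Theorem 1] bounds the rate for each individual pair $(x,y)$ through an exponent $P$, which is defined by an implicit equation.

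Most of the proof in [4], the only one known to us, concerns $P$. It enumerates two submatrices asymptotically, sorts their row sums into types over four classes of checks, and maximizes over the types. Five further lemmas then establish the analytic properties of $P$. We replace this part with three observations.

- The exponent is a minimum, over a bias $q$, of a divergence plus the normalized log-probability that independent $q$-coins satisfy all the checks.
- Moving $q$ to a suitable point of $[q,1-q]$ bounds the probability of a zero syndrome for all relevant weights at once. No monotonicity or symmetry of $P$ in the weight is needed.
- Each row of the matrix contributes the logarithm of a power mean, whose order is the number of rows accumulated together with it. Monotonicity and continuity in the rate follow at once.

The tools are classical. The probability bound is a form of Gallager's generating function bound [6, Ch. 2], which is developed for irregular ensembles in [7]; a similar comparison with independent symbols is used in [8]. The pairing model and the switching argument come from random graph theory [9]–[11]. The final union bound is that of [1], [4], and separating it from the collision estimate is in the spirit of [12]. What is new here is the use of the three observations to shorten the proof. We do not treat the bit error results or the simulations of [4, Sections V and VI].

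Section II fixes notation, and Section III recalls the scheme. Section IV states the results, and Section V concludes. The proofs are in Appendices A–D.

## II. Preliminaries and Convention

Vectors and matrices are over $\mathbf{GF}(2)$, the side information alphabet $\mathcal Y$ is finite, and $wt(\cdot)$ is the Hamming weight. The binary entropy function is $\mathrm H$ in bits and $\mathrm H_e$ in nats, and
$$D(p\|q)=p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q}.$$

Fix a variable node degree distribution $L(z)=\sum_iL_iz^{l_i}$ with minimum degree $l_1$ and average degree $\bar l$. We assume $l_1\ge2$ unless stated otherwise. The block length $n$ runs over the powers of $2$ for which all $nL_i$ are integers. Put $N=n\bar l$, and for $u\in(0,1]$ let
$$r(u)=\begin{cases}\lfloor\bar l\rfloor&\text{if }u\le1+\lfloor\bar l\rfloor-\bar l\\ \lceil\bar l\rceil&\text{otherwise,}\end{cases}\qquad\text{so that}\quad\int_0^1r(u)\,du=\bar l .$$
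The ensemble $\mathcal H_{n,L(z)}$ consists of the $n\times n$ binary matrices whose $i$th row has weight $r(i/n)$ and whose column weights, in nondecreasing order, have distribution $L(z)$.

Let $\mathcal C_n$ be any binary code for $x\in\{0,1\}^n$ given $y\in\mathcal Y^n$ that is prefix-free for each $y$. Write $nh_n(x|y)$ for its codeword length. By Kraft's inequality, for every real $a$,
$$|\{z:h_n(z|y)\le a\}|\le2^{na}.\tag{2.1}$$
Fix $0<\epsilon<1/2$ and let
$$B=\{v\in\{0,1\}^n:\ wt(v)\le\epsilon n\ \text{ or }\ wt(v)\ge(1-\epsilon)n\}.$$
The usual bound on the volume of a Hamming ball gives $|B|\le2^{n\mathrm H(\epsilon)+1}$.

## III. Interactive Encoding and Decoding Based on Syndrome Accumulation

### A. Syndrome Accumulation

Let $\mathcal P_1$ have the single cell $\{1,\dots,n\}$. Obtain $\mathcal P_{m+1}$ from $\mathcal P_m$ by cutting the leftmost largest cell into its first and second halves. Given an $n\times n$ matrix $\mathbf H$, form $\mathbf H^{(m)}$ by adding up the rows of $\mathbf H$ within each of the $m$ cells of $\mathcal P_m$. Then $\mathbf H^{(n)}=\mathbf H$, and a single additional bit updates $\mathbf H^{(m)}x$ to $\mathbf H^{(m+1)}x$.

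For $R\in(0,1]$, let $c$ be the power of $2$ with $1/2<cR\le1$, and define
$$c_R(u)=\begin{cases}c&\text{if }u\le2cR-1\\2c&\text{otherwise.}\end{cases}$$
For $R=m/n$, the cell of $\mathcal P_m$ that contains $i$ has size $c_R(i/n)$, and both $r$ and $c_R$ are constant on $((i-1)/n,i/n]$. Directly from the definition,
$$\int_0^1\frac{du}{c_R(u)}=R,\qquad\text{and }c_R(u)\text{ is nonincreasing in }R.\tag{3.1}$$

### B. The Scheme

Let $\Delta$ be a divisor of $n$ of order $\sqrt n$. The terminals share three random matrices, independent of each other and of the data. The matrix $\mathbf H$ is uniform on $\mathcal H_{n,L(z)}$. The matrices $\mathbf H'$ and $\mathbf H''$ have independent fair bits as entries, with $\lfloor\eta_nn\rfloor$ and $\lfloor n\mathrm H(\epsilon)\rfloor+\Delta$ rows, respectively. (In [4] the rounded quantities are treated as integers.) The parameters $\eta_n$ and $\Gamma_b$ are specified in Section IV, and ties are broken lexicographically.

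**Algorithm 1** (the scheme $\mathcal I_n$ of [4]).

1. In round $b=1,\dots,n/\Delta$, the encoder sends the next $\Delta$ bits, so that the decoder knows $\mathbf H^{(b\Delta)}x$. The decoder lets $\hat x$ minimize $h_n(z|y)$ over all $z$ with this syndrome. If $h_n(\hat x|y)\le\Gamma_b$, it replies $1$ and both go to Step 3. Otherwise it replies $0$.
2. If all replies were $0$, the encoder sends $\mathbf H'x$. The decoder lets $\hat x$ minimize $h_n(z|y)$ subject to $\mathbf Hz=\mathbf Hx$ and $\mathbf H'z=\mathbf H'x$, and replies $1$.
3. The encoder sends $\mathbf H''x$. If exactly one $z\in\hat x+B$ satisfies $\mathbf H''z=\mathbf H''x$, the decoder outputs it. Otherwise it declares failure.

Let $r_f(x,y|\mathcal I_n)$ and $r_b(x,y|\mathcal I_n)$ be the numbers of bits per symbol sent forward and backward. Let $P_e(\mathcal I_n|x,y)$ be the probability, over the matrices, that the decoder does not output $x$.

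## IV. Performance of SA-LDPC-IED

### A. Specification of the Parameters, and Probability Bounds

Put $\xi=l_1\epsilon$ and $p=\xi/\bar l<1/2$. Let $d_R(u)=r(u)c_R(u)\ge2$ and $g(\tau,d)=(1+\tau)^d+(1-\tau)^d$, and set
$$F_R(\tau)=-\bar l\,\mathrm H_e(p)-\xi\ln\tau+\int_0^1\frac1{c_R}\ln\frac{g(\tau,d_R)}2\,du .\tag{4.1}$$
The exponent is $P(R)=F_R(\tau_R)$, where $\tau_R>0$ solves
$$\int_0^1r\,\frac{g(\tau,d_R-1)}{g(\tau,d_R)}\,du=\bar l-\xi .\tag{4.2}$$

**Remark 1.** This is the function $P(R,\bar l,l_1\epsilon)$ of [4]. The pair $(r,c_R)$ is constant on each of four possibly empty intervals, and the integrals of $1/c_R$ over these intervals are the numbers $t^{(i)}/n$ of [4]. Written as four-term sums, (4.1) and (4.2) are the equations with the same numbers there. (The last denominator of [4, (4.2)] has $r_1$ misprinted for $r_2$.)

We first put $P$ in a more useful form. Since $\tau\,\partial_\tau g(\tau,d)=d\,[g(\tau,d)-g(\tau,d-1)]$, the quantity $\tau F_R'(\tau)$ is the right side of (4.2) minus the left side. It tends to $-\xi<0$ as $\tau\to0$, and it equals $\bar l/2-\xi>0$ at $\tau=1$. Moreover, $F_R$ is strictly convex in $\ln\tau$, because $g(\tau,d)/2=\sum_{j\text{ even}}\binom dj\tau^j$ is a sum of at least two monomials with positive coefficients. Hence $\tau_R$ exists, is unique, lies in $(0,1)$, and minimizes $F_R$.

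Now substitute $\tau=q/(1-q)$, for which $g(\tau,d)=(1-q)^{-d}\,[1+(1-2q)^d]$. This gives
$$P(R)=\min_{0<q\le1/2}\big[\,\bar l\,D(p\|q)+\Phi_R(1-2q)\,\big],\qquad
\Phi_R(\theta)=\int_0^1\frac1{c_R}\ln\frac{1+\theta^{\,rc_R}}2\,du .\tag{4.3}$$
Only this form is used from here on. The following two lemmas are proved in Appendices A and B.

**Lemma 1.** *There is a constant $C$, depending only on $L(z)$, such that for all large $n$, all $1\le m\le n$ and all $v\notin B$,*
$$\Pr\{\mathbf H^{(m)}v=0\}\le C(N+1)\,e^{nP(m/n)} .$$

**Lemma 2.** *The function $P$ is continuous and strictly decreasing on $(0,1]$, and*
$$(1-\rho)R\le-\frac{P(R)}{\ln2}\le R,\qquad\text{where}\quad\rho=\frac1{\ln2}\exp\Big(-\frac{2l_1\epsilon}{\bar l}\lfloor\bar l\rfloor\Big).$$

The parameters of the scheme are those of [4]. With
$$\alpha_n=\frac{3\lceil\bar l\rceil}\Delta\ln\frac N2+\frac1{2n}\ln\frac N4,\qquad
\beta_n=\frac{3\lceil\bar l\rceil}n\ln\frac N2+\frac1{2n}\ln\frac N4,$$
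they are
$$\Gamma(R)=\frac{-P(R)-\alpha_n}{\ln2}-\frac\Delta n,\qquad\Gamma_b=\Gamma\Big(\frac{b\Delta}n\Big),\qquad\eta_n=1+\frac{P(1)+\beta_n}{\ln2}+\frac\Delta n .\tag{4.4}$$
By Lemma 2, $\eta_n>0$, and $\Gamma$ is continuous and strictly increasing with a negative limit at $0$. So for $h\ge0$ the rate function
$$R^{(\Delta)}_{L(z)}(\epsilon,h)=\begin{cases}\text{the unique }R\in(0,1]\text{ with }\Gamma(R)=h&\text{if }h\le\Gamma(1)\\[2pt]2+(P(1)+\beta_n)/\ln2&\text{otherwise}\end{cases}$$
is well defined. It is the function in [4, (4.10) and (4.11)].

### B. Performance for Individual Sequences

The main theorem is proved in Appendix C.

**Theorem 1.** *Let $l_1\ge2$ and $0<\epsilon<1/2$. For all large $n$, every code $\mathcal C_n$ and every $(x,y)\in\{0,1\}^n\times\mathcal Y^n$,*
$$r_f(x,y|\mathcal I_n)\le R^{(\Delta)}_{L(z)}\big(\epsilon,h_n(x|y)\big)+\mathrm H(\epsilon)+\frac{2\Delta}n,\tag{4.5}$$
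$$r_b(x,y|\mathcal I_n)\le\frac1\Delta+\frac1n=O\Big(\frac1{\sqrt n}\Big),\tag{4.6}$$
$$P_e(\mathcal I_n|x,y)\le5\cdot2^{-\Delta}.\tag{4.7}$$
*The two rate bounds hold for every realization of the matrices.*

This contains [4, Theorem 1], where the error bound is $2^{-\Delta+\log_2(n/\Delta+1)+O(1)}$. The next two results, proved in Appendix D, bound the redundancy.

**Proposition 1.** *Let $\mathrm I(\cdot)$ be the indicator function. Uniformly in $h\ge0$,*
$$R^{(\Delta)}_{L(z)}(\epsilon,h)\le h+\big(1+\mathrm I(h>\Gamma(1))\big)\rho+O\Big(\frac{\ln n}{\sqrt n}\Big).$$

As $n\to\infty$, this gives [4, Proposition 1] with one of its terms and its lower bound on $\epsilon$ removed.

Now let $L(z)$ have any minimum degree $l_1\ge1$. For an integer $k\ge2$, write $\mathcal I_{n,k}$ for the scheme with degree distribution $L(z^k)$ and parameter $\epsilon_k=\frac{\ln k}{2k}$. Put
$$\delta_k=\mathrm H(\epsilon_k)+\frac8k=O\Big(\frac{\ln^2k}k\Big).$$

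**Proposition 2.** *For fixed $k\ge2$, uniformly in $(x,y)$,*
$$r_f(x,y|\mathcal I_{n,k})+r_b(x,y|\mathcal I_{n,k})\le h_n(x|y)+\delta_k+O\Big(\frac{\ln n}{\sqrt n}\Big).$$

### C. Performance for Stationary, Ergodic Sources

Suppose the codes $\mathcal C_n$ are universal, meaning that $h_n(X^n|Y^n)\to\mathrm H(X|Y)$ almost surely for every stationary, ergodic pair $(X,Y)$. Here $\mathrm H(X|Y)$ is the conditional entropy rate; see [13] for such codes. The following is also proved in Appendix D.

**Theorem 2.** *For every stationary, ergodic pair $(X,Y)$ and every $k\ge2$, almost surely*
$$\mathrm H(X|Y)\le\liminf_{n\to\infty}r_f(X^n,Y^n|\mathcal I_{n,k})\le\limsup_{n\to\infty}r_f(X^n,Y^n|\mathcal I_{n,k})\le\mathrm H(X|Y)+\delta_k .$$
*The backward rate is $O(1/\sqrt n)$, and the error probability is at most $5\cdot2^{-\Delta}$ for large $n$.*

Thus the rate tends to $\mathrm H(X|Y)$ as first $n\to\infty$ and then $k\to\infty$. This is [4, Theorem 2], with the inner limit understood through upper and lower limits, as in the proof given there.

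## V. Conclusion

The coding theorem for SA-LDPC-IED has been derived from the single formula (4.3). Each value of $q$ in that formula gives a bound on the probability of a zero syndrome, and the formula shows how the bound changes when a cell is split. Matrix enumeration, optimization over types, and differentiation of the solution of (4.2) are all avoided.

## Appendix A: Proof of Lemma 1

Give each column (variable node) and each row (check node) as many sockets as its prescribed weight. A *pairing* is a bijection between the $N$ variable sockets and the $N$ check sockets. It defines a bipartite multigraph, and hence a matrix modulo $2$. Call it *simple* if it has no parallel edges.

Every matrix in $\mathcal H_{n,L(z)}$ arises from the same number of simple pairings. By Lemma 3 below, a uniform pairing is simple with probability at least $1/C$. It therefore suffices to prove the bound, without the factor $C$, for a uniform pairing.

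Let $w$ be the number of variable sockets on the support of $v$, and put $s=w/N$. Since $v\notin B$, both $w$ and $N-w$ exceed $l_1\epsilon n$, so $p<s<1-p$. Mark the check sockets paired with these $w$ sockets. The marked set is a uniform $w$-subset of the check sockets. Moreover, $\mathbf H^{(m)}v=0$ is exactly the event $E$ that every cell of $\mathcal P_m$ carries an even number of marks.

Fix $q\in(0,1/2]$, put $\theta=1-2q$, and let $q'$ be the point of $[q,1-q]$ nearest to $s$. Then
$$|1-2q'|\le\theta\qquad\text{and}\qquad D(s\|q')\le D(p\|q).\tag{A.1}$$
The second inequality is trivial if $q'=s$. Otherwise, by the symmetry $D(s\|q')=D(1-s\|1-q')$, we may assume $p<s<q=q'$. It then holds because $D(\cdot\|q)$ decreases on $[0,q]$.

Let $Q$ be the law under which the check sockets are marked independently with probability $q'$. Conditioned on having exactly $w$ marks, it gives a uniform $w$-subset. Hence
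$$\Pr(E)\le\frac{Q(E)}{Q(w\text{ marks})}.\tag{A.2}$$

For the denominator, $w$ is the most likely of the $N+1$ values of a binomial$(N,s)$ variable. By (A.1),
$$Q(w\text{ marks})=\binom Nws^w(1-s)^{N-w}\,e^{-ND(s\|q')}\ge\frac{e^{-ND(p\|q)}}{N+1}.$$

For the numerator, a cell $\Lambda$ with $d=\sum_{i\in\Lambda}r(i/n)$ sockets carries an even number of marks with probability
$$\frac{1+(1-2q')^d}2\le\frac{1+\theta^d}2\le\prod_{i\in\Lambda}\Big(\frac{1+\theta^{\,r(i/n)|\Lambda|}}2\Big)^{1/|\Lambda|},$$
by (A.1) and Hölder's inequality. The cells are independent under $Q$, so multiplying over them gives $Q(E)\le e^{n\Phi_{m/n}(\theta)}$.

Insert both bounds into (A.2) and minimize over $q$. By (4.3), $\Pr(E)\le(N+1)e^{nP(m/n)}$. ∎

It remains to bound the probability that a pairing is simple. This is a standard fact, and sharper forms are in [10], [11]. We include a switching proof for completeness.

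**Lemma 3.** *If all degrees are at most $K$ and $N\ge4K^2$, then a uniform pairing is simple with probability at least $1/C$, where $C=2(1+2K^2)^{2K^2}$.*

*Proof.* Call an edge *bad* if another edge is parallel to it, and let $A_t$ count the pairings with at most $t$ bad edges. The expected number of bad edges is at most $N(K-1)^2/(N-1)\le K^2$. Markov's inequality gives $A_{2K^2}\ge N!/2$.

Take a pairing with exactly $t\ge1$ bad edges, and fix a bad edge $ij$. There are at least $N-2K^2\ge N/2$ edges $i'j'$ such that $i'$ is not adjacent to $j$ and $j'$ is not adjacent to $i$. Exchanging the check sockets of $ij$ and $i'j'$ produces edges $ij'$ and $i'j$ that are not bad, so fewer than $t$ bad edges remain.

A copy of $ij$ survives the exchange, so the two new edges are the end edges of a path $j',i,j,i'$. A pairing has at most $NK^2$ paths of length three, and the path determines how to undo the exchange. Therefore $(A_t-A_{t-1})N/2\le A_{t-1}NK^2$, that is, $A_t\le(1+2K^2)A_{t-1}$. Iterating gives $A_0\ge N!/C$. ∎

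## Appendix B: Properties of $P(R)$

*Proof of Lemma 2.* For $0\le a<1$, the power mean $\big(\frac{1+a^c}2\big)^{1/c}$ is strictly increasing in $c$, while the norm $(1+a^c)^{1/c}$ is nonincreasing in $c$. Take $a=\theta^{r(u)}$ with $0\le\theta<1$. By (3.1), the first fact shows that $\Phi_R(\theta)$ is strictly decreasing in $R$. The second shows that
$$\Phi_R(\theta)+R\ln2=\int_0^1\frac1{c_R}\ln\big(1+\theta^{\,rc_R}\big)\,du\tag{B.1}$$
is nondecreasing in $R$. The minimum in (4.3) is attained, so both properties pass to $P$:
$$0<P(R)-P(R')\le(R'-R)\ln2\qquad\text{for }R<R'.$$
This proves strict monotonicity and continuity.

The right side of (B.1) lies between $0$ and $R\,\theta^{\lfloor\bar l\rfloor}$. Since $D\ge0$, it follows that $P(R)\ge-R\ln2$. Taking $q=p$ in (4.3) gives
$$P(R)+R\ln2\le R(1-2p)^{\lfloor\bar l\rfloor}\le R\rho\ln2.\qquad∎$$

## Appendix C: Proof of Theorem 1

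*Rates.* The decoder sends at most $n/\Delta+1$ bits, which gives (4.6).

Put $h=h_n(x|y)$ and $R=R^{(\Delta)}_{L(z)}(\epsilon,h)$. Suppose $h\le\Gamma(1)$. Then $b=\lceil Rn/\Delta\rceil$ satisfies $b\le n/\Delta$ and $\Gamma_b\ge\Gamma(R)=h$. Since $x$ is a candidate in every round, the decoder replies $1$ by round $b$, after at most $b\Delta\le nR+\Delta$ forward bits. If instead $h>\Gamma(1)$, Steps 1 and 2 use at most $n+\eta_nn=nR+\Delta$ forward bits. In both cases Step 3 adds at most $n\mathrm H(\epsilon)+\Delta$ bits, which gives (4.5).

*Error probability.* Let $\hat x$ be the estimate that enters Step 3. We first bound the probability that $\hat x-x\notin B$.

If this happens with $\hat x$ accepted in round $b\le n/\Delta$, then some $z\notin x+B$ has $h_n(z|y)\le\Gamma_b$ and $\mathbf H^{(b\Delta)}(z-x)=0$. By (2.1), Lemma 1 and (4.4), the probability of this is at most
$$2^{n\Gamma_b}\,C(N+1)e^{nP(b\Delta/n)}=C(N+1)e^{-n\alpha_n}\,2^{-\Delta}.$$
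If it happens in Step 2, then some $z\notin x+B$ has $\mathbf H(z-x)=0$ and $\mathbf H'(z-x)=0$. The probability of this is at most
$$2^n\,C(N+1)e^{nP(1)}\,2^{1-\eta_nn}=2C(N+1)e^{-n\beta_n}\,2^{-\Delta}.$$
Since $n\alpha_n\ge n\beta_n\ge6\ln(N/2)$, summing over the rounds gives, for large $n$,
$$\Pr\{\hat x-x\notin B\}\le\Big(\frac n\Delta+2\Big)C(N+1)\Big(\frac2N\Big)^6\,2^{-\Delta}\le2^{-\Delta}.$$

Now suppose $\hat x-x\in B$. Then $x$ is a candidate in Step 3, and an error requires a second candidate $z\in\hat x+B$ with $\mathbf H''(z-x)=0$. The matrix $\mathbf H''$ is independent of $\hat x$, so this has conditional probability at most
$$|B|\,2^{-\lfloor n\mathrm H(\epsilon)\rfloor-\Delta}\le4\cdot2^{-\Delta}.$$
Adding the last two bounds gives (4.7). ∎

## Appendix D: Performance for Large Block Length and Degree

*Proof of Proposition 1.* Let $\zeta_n=\alpha_n/\ln2+\Delta/n=O(\ln n/\sqrt n)$. Lemma 2 gives $\Gamma(R)\ge R-\rho-\zeta_n$. If $h\le\Gamma(1)$, this yields $R^{(\Delta)}_{L(z)}(\epsilon,h)\le h+\rho+\zeta_n$. Otherwise $h>1-\rho-\zeta_n$, and Lemma 2 gives
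$$R^{(\Delta)}_{L(z)}(\epsilon,h)\le1+\rho+\zeta_n\le h+2\rho+2\zeta_n.\qquad∎$$

*Proof of Proposition 2.* The distribution $L(z^k)$ has minimum degree $kl_1\ge2$ and average degree $k\bar l$. For this distribution and $\epsilon=\epsilon_k$,
$$-\ln(\rho\ln2)=l_1\ln k\cdot\frac{\lfloor k\bar l\rfloor}{k\bar l}\ge\Big(1-\frac1k\Big)\ln k\ge\ln k-1 .$$
Hence $\rho\le e/(k\ln2)<4/k$. Now apply Theorem 1 and Proposition 1. ∎

*Proof of Theorem 2.* The upper bound follows from Proposition 2 and the universality of $\mathcal C_n$. The claims on the backward rate and the error probability follow from Theorem 1.

The lower bound is the usual counting converse; compare [1]. Fix $0<a<a'<\mathrm H(X|Y)$. Given $Y^n$ and the matrices, the forward bits determine the output. So fewer than $2^{na+1}$ sequences are decoded correctly with $r_f\le a$. Writing $\mu$ for the law of the source, we obtain
$$\Pr\big\{r_f\le a,\ \mu(X^n|Y^n)\le2^{-na'}\big\}\le2^{1-n(a'-a)}+5\cdot2^{-\Delta}$$
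for large $n$. The right side is summable, so almost surely this event occurs only finitely often.

The Shannon–McMillan–Breiman theorem [14, Sec. 16.8] states that $-\frac1n\log_2\mu(Z^n)$ converges almost surely to the entropy rate for every stationary, ergodic process $Z$ on a finite alphabet. Applied to $(X,Y)$ and to $Y$, it shows that almost surely $\mu(X^n|Y^n)\le2^{-na'}$ for all large $n$. Hence almost surely $r_f>a$ for all large $n$. Letting $a$ increase to $\mathrm H(X|Y)$ along a sequence completes the proof. ∎
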